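# A mean value proof of regularity for the $H^{s,p}$-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schikorra, Shieh and Spector proved that solutions of $\operatorname{div}_s(|D^su|^{p-2}D^su)=0$ are locally $C^{s+\alpha}$. We give a more elementary proof, valid for all $1<p<\infty$ and $0<s\le 1$. It rests on one observation: the fractional gradient of a radial bump is $-x$ times a mollifier. Differentiating that mollifier with respect to its scale both reduces the equation to a local one and recovers $u$ from $D^su$.

## 1. The theorem and what is new

The dimension $d\ge1$ is fixed throughout. Let $1<p<\infty$ and $0<s\le1$. For $\varphi\in C_c^\infty(\mathbb R^d)$, put $D^1\varphi=D\varphi$. For $s<1$, put

$$
\begin{aligned}
D^s\varphi(x)&=c_{d,s}\int_{\mathbb R^d}\frac{\varphi(x)-\varphi(y)}{|x-y|^{d+s}}\,\frac{x-y}{|x-y|}\,dy\\
&=\frac{c_{d,s}}2\int_{\mathbb R^d}\big(\varphi(x+z)-\varphi(x-z)\big)\frac{z}{|z|^{d+s+1}}\,dz,
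\end{aligned}\tag{1}
$$

where $c_{d,s}>0$. Both integrals converge absolutely.

The space $H^{s,p}(\mathbb R^d)$ consists of those $u\in L^p$ for which there is a field $D^su\in L^p$ with $\int\varphi\,D^su=-\int u\,D^s\varphi$ for all $\varphi\in C_c^\infty$. This is the usual Bessel potential space; see [4, §2.3].

We quote one regularity result, the classical theorem for the local $p$-Laplacian.

**Theorem A** (DiBenedetto [3], Tolksdorf [9]; see also [1, Theorem 1.1]). *There is $\alpha_0\in(0,1)$, depending only on $p$ and the dimension, with the following property. If $B$ is a ball, $v\in W^{1,p}(B)$, and the distribution $\operatorname{div}(|Dv|^{p-2}Dv)$ belongs to $L^\infty(B)$, then $Dv\in C^{\alpha_0}_{\rm loc}(B)$.*

For $d=1$ this is immediate, because $|v'|^{p-2}v'$ is Lipschitz.

**Theorem 1.** *Let $\Omega\subset\mathbb R^d$ be open, $1<p<\infty$ and $0<s\le1$. Suppose that $u\in H^{s,p}(\mathbb R^d)$ satisfies*

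$$
\int_{\mathbb R^d}|D^su|^{p-2}D^su\cdot D^s\varphi=0\qquad\text{for all }\varphi\in C_c^\infty(\Omega).\tag{2}
$$

*Then $D^su\in C^{\alpha_0}_{\rm loc}(\Omega)$, and $u\in C^{s+\alpha}_{\rm loc}(\Omega)$ for every $0<\alpha<\alpha_0$. The value $\alpha=\alpha_0$ is also allowed if $s+\alpha_0\neq1$.*

For $p>2-\frac1d$, the $C^{s+\alpha}$ regularity is the main theorem of Schikorra, Shieh and Spector [6]. Their statement describes $\alpha$ as depending only on $p$. Their proof takes it from the classical local theory, so the dimension is fixed there too. Our exponent comes from the same theory and does not depend on $s$, $u$ or $\Omega$. Neither proof addresses uniformity of the classical exponent in $d$.

### The known proof

The argument of [6] is the only proof I know, and it is the one cited in the recent paper [2]. It has four stages.

1. Introduce the Riesz potential $v=I_{1-s}u$, and use the composition formulas $D^s=DI_{1-s}$ and $D=D^s(-\Delta)^{(1-s)/2}$.
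2. Test (2) with a cut-off version of $(-\Delta)^{(1-s)/2}\phi$, and bound the resulting error operator from $L^1$ to $L^p$ by a disjoint-support kernel estimate. By duality, the $p$-Laplacian of $v$ is locally bounded.
3. Apply the local theory to $v$.
4. Return from $v\in C^{1,\alpha}_{\rm loc}$ to $u=(-\Delta)^{(1-s)/2}v\in C^{s+\alpha}_{\rm loc}$.

Stage 4 requires a local Hölder estimate for the fractional Laplacian, which is left implicit in [6]. Stage 1 requires an extra argument when $(1-s)p\ge d$, since the integral defining $I_{1-s}u$ may then diverge; see [4, §§2.2 and 3].

### The new proof

We keep the idea from [6] of reducing to a local equation. Some such input is unavoidable, since the case $s=1$ of Theorem 1 is the $C^{1,\alpha}$ regularity of $p$-harmonic functions.

We replace all three nonlocal stages, 1, 2 and 4, by a single identity,

$$\partial_t\Phi_t=t^s\operatorname{div}D^s\eta_t ,$$

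in which $\eta_t$ is a bump and $\Phi_t$ is a mollifier. It follows from (1) by symmetry and the chain rule.

The proof uses no Riesz potential, fractional Laplacian, composition formula, Fourier transform or cut-off error estimate. It quotes no theorem about fractional operators. In place of the estimate in stage 2 it gives an exact mean value formula, (7) below. The wider range of $p$ comes simply from using Theorem A rather than the potential estimates of [5].

For $s=1$ the identity is the one behind a familiar proof of Weyl's lemma. The symmetries of $D^s$ that we use are those singled out by Šilhavý [7]. The final integration over scales is the standard argument for Calderón-type reproducing formulas; compare [8, Chapter V].

## 2. The mollifier

Write $g_t(x)=t^{-d}g(x/t)$. Expressions such as $D^s\eta_t$ mean $D^s(\eta_t)$. For two vector fields, write $V*W=\sum_iV_i*W_i$.

The following facts are immediate from (1), and are also true for $s=1$.

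* $D^s$ commutes with partial derivatives, and $D^s\varphi_t=t^{-s}(D^s\varphi)_t$.
* $D^s(\varphi\circ Q)=Q^{T}(D^s\varphi)\circ Q$ for orthogonal $Q$, and $D^s[\varphi(x-\cdot)]=-(D^s\varphi)(x-\cdot)$.
* $D^s\varphi$ and each of its derivatives are $O((1+|x|)^{-d-s})$. To see this, use the first integral in (1), in which $\varphi(x)=0$ for large $|x|$.

Fix a nonzero radial function $\eta\in C_c^\infty(B_1(0))$ that is nonincreasing in $|x|$. In particular, $\eta\ge0$ and $\eta(0)>0$.

**Lemma 2.** *After multiplying $\eta$ by a positive constant, we have*

$$D^s\eta(x)=-x\,\Phi(x),$$

*where $\Phi\ge0$ is smooth and radial, $\int\Phi=1$, and $\Phi$ and each of its derivatives are $O((1+|x|)^{-d-s})$. For $t>0$ the field $D^s\eta_t$ is curl-free, and*

$$\partial_t\Phi_t=t^s\operatorname{div}D^s\eta_t,\tag{3}$$

$$\partial_tD\Phi_t=t^sD^s(\Delta\eta_t).\tag{4}$$

*Proof.* The smooth field $H=D^s\eta$ satisfies $H(Qx)=QH(x)$ for every orthogonal $Q$. Hence $H(x)=-x\Phi(x)$ with $\Phi$ radial. Since $H_1$ vanishes on $\{x_1=0\}$, the quotient

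$$\Phi(x)=-\frac{H_1(x)}{x_1}=-\int_0^1(\partial_1H_1)(\tau x_1,x_2,\dots,x_d)\,d\tau$$

extends smoothly to $\mathbb R^d$. The decay follows from $\Phi=-x\cdot H/|x|^2$.

For $s<1$, (1) gives

$$|x|^2\Phi(x)=\frac{c_{d,s}}2\int\big(\eta(x-z)-\eta(x+z)\big)\frac{x\cdot z}{|z|^{d+s+1}}\,dz .$$

The integrand is nonnegative, because $|x+z|^2-|x-z|^2=4x\cdot z$ and $\eta$ is radially nonincreasing. It is positive when $|x|>1$ and $z$ is near $x$. Thus $\Phi\ge0$ and $\Phi\not\equiv0$. For $s=1$ the same is clear from $|x|^2\Phi=-x\cdot D\eta$. We may therefore normalize $\eta$ so that $\int\Phi=1$.

Scaling gives $x\Phi_t=-t^{1+s}D^s\eta_t$. By the chain rule,

$$t\,\partial_t\Phi_t=-d\,\Phi_t-x\cdot D\Phi_t=-\operatorname{div}(x\Phi_t)=t^{1+s}\operatorname{div}D^s\eta_t ,$$

which is (3). The field $D^s\eta_t$ is $x$ times a radial function, so it is curl-free. On curl-free fields $D\operatorname{div}=\Delta$, so taking the gradient of (3) gives (4). ∎

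Let $g\in L^q$ with $1\le q<\infty$. Since $\Phi_t$ is an approximate identity, $\Phi_t*g\to g$ in $L^q$ as $t\to0$. Moreover, $\Phi_t$, $\partial_t\Phi_t$ and their $x$-derivatives are $O((1+|x|)^{-d-s})$, locally uniformly in $t>0$. Thus $\Phi_t*g$ is smooth in $x$ with bounded derivatives, and all differentiations under the integral sign below are justified.

## 3. Proof of Theorem 1

Put $G=D^su\in L^p$ and $F=|G|^{p-2}G\in L^{p/(p-1)}$. Fix a ball $B_{4r}\subset\Omega$, and let $B_r,B_{2r},B_{3r}$ be concentric with it. It suffices to prove the stated regularity in $B_r$.

Using the test function $\varphi(x-\cdot)$ in the definition of $D^su$ and in (2), we obtain

$$\varphi*G=D^s\varphi*u\quad\text{on }\mathbb R^d,\qquad\text{for }\varphi\in C_c^\infty(\mathbb R^d),\tag{5}$$

$$D^s\varphi*F=0\quad\text{on }B_{3r},\qquad\text{for }\varphi\in C_c^\infty(B_r(0)).\tag{6}$$

**Step 1. A mean value formula for $\operatorname{div}F$.** For $0<t\le r$, (4) and (6) give

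$$\partial_t\operatorname{div}(\Phi_t*F)=t^s\,D^s(\Delta\eta_t)*F=0\qquad\text{on }B_{3r}.$$

So $\operatorname{div}(\Phi_t*F)$ is independent of $t$ there. Letting $t\to0$ gives, in the sense of distributions,

$$\operatorname{div}F=\operatorname{div}(\Phi_r*F)\qquad\text{on }B_{3r}.\tag{7}$$

The right-hand side is smooth and bounded.

**Step 2. $G$ is Hölder continuous.** By (5) and Lemma 2, the smooth fields $\eta_t*G=D^s\eta_t*u$ are curl-free, hence are gradients. As $t\to0$ they converge in $L^p$ to $(\int\eta)\,G$. By Poincaré's inequality their potentials, normalized to have mean zero on $B_{3r}$, converge in $W^{1,p}(B_{3r})$. Hence $G=Dv$ on $B_{3r}$ for some $v\in W^{1,p}(B_{3r})$.

Now (7) says that $\operatorname{div}(|Dv|^{p-2}Dv)$ is bounded on $B_{3r}$. Theorem A gives $G\in C^{\alpha_0}(\overline{B_{2r}})$.

**Step 3. From $G$ to $u$.** Let $0<\alpha\le\alpha_0$ with $s+\alpha\ne1$. Write $s+\alpha=k+\theta$, where $k\in\{0,1\}$ and $0<\theta<1$. By (3) and (5),

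$$w(t,\cdot):=\partial_t(\Phi_t*u)=t^s\operatorname{div}(\eta_t*G)=t^s\,D\eta_t*G .$$

The derivatives of $\eta_t$ have integral zero and are supported in $B_t(0)$. So for $x\in B_r$, $0<t\le r$ and $j=0,1,2$,

$$
|D^jw(t,x)|\le Ct^s\int|D^{j+1}\eta_t(y)|\,|G(x-y)-G(x)|\,dy\le C\,t^{k+\theta-1-j}.\tag{8}
$$

This bound is integrable at $t=0$ for $j\le k$. Therefore $W=\int_0^rw(t,\cdot)\,dt$ belongs to $C^k(B_r)$. Since $\Phi_t*u\to u$ in $L^p$,

$$u=\Phi_r*u-W\qquad\text{a.e. on }B_r .$$

The first term is smooth. For the second, take distinct $x,y\in B_r$ and put $h=|x-y|$. Use (8) with $j=k$ when $t<h$, and with $j=k+1$ and the mean value theorem when $t\geq h$. This gives

$$|D^kW(x)-D^kW(y)|\le C\int_0^ht^{\theta-1}\,dt+Ch\int_h^\infty t^{\theta-2}\,dt\le Ch^\theta .$$

Hence $u\in C^{k,\theta}(B_r)=C^{s+\alpha}(B_r)$.

Finally, if $s+\alpha=1$ and $\alpha<\alpha_0$, apply what was just proved with a slightly larger $\alpha$. ∎
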